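# Fractional Yamabe metrics with singularities beyond the "maximal" dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and DelaTorre conjectured that complete metrics of constant positive fractional curvature, in a generalized sense, can be singular along any closed submanifold of $\mathbb R^n$ whose dimension $k>(n-2s)/2$ is permitted by the Gamma quotient of González, Mazzeo and Sire. We prove this for all $s\in(0,1)$ when $n\ge 50$, and in every dimension when the quotient vanishes. For our notion of solution the condition on the quotient is also necessary. In addition, we solve the problem in the critical dimension $k=(n-2s)/2$ for every order $s$, which includes the $Q$-curvature.

## 1. Introduction

### 1.1. Overview

Let $n\ge3$, and let $\Sigma\subset\mathbb R^n$ be a smooth compact submanifold without boundary, of dimension $1\le k\le n-1$. We study
$$(-\Delta)^su=u^{\frac{n+2s}{n-2s}},\qquad u>0\qquad\text{in }\mathbb R^n\setminus\Sigma. \tag{1.1}$$
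A solution defines a metric $g_u=u^{4/(n-2s)}|dz|^2$ of constant fractional curvature. We call $g_u$ *complete* if it extends across $\infty$ to a complete metric on each component of $\mathbb S^n\setminus\Sigma$.

Chan and DelaTorre [CD, Theorem 4.5] constructed complete solutions for $s=\frac12$ and $k=\frac{n-2s}2$. They predicted [CD, Conjecture 3.1] that generalized solutions exist for certain larger $k$, where $u$ is no longer locally integrable. We prove the following.

- The conjecture holds for $n\ge50$, and its endpoint cases hold for all $n$ (Theorem 3.2).
- In every dimension, the values of $k$ excluded by the Gamma quotient admit no complete solution in our sense (Theorem 3.3).
- For $k=\frac{n-2s}2$, complete solutions exist at every order $s$ (Theorem 3.4).

The non-endpoint cases of the conjecture with $n\le49$ are not settled here. The dimension restriction is used only to construct a one-dimensional profile.

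### 1.2. Organization

Section 2 reviews earlier work and Section 3 states the results. Sections 4 and 5 treat the radial problem. Sections 6, 7 and 8 prove the three theorems. Elementary estimates on the symbol are in Appendix A.

### 1.3. Notations

We write $d=\operatorname{dist}(\cdot,\Sigma)$ and
$$N=n-k,\qquad \kappa=\tfrac k2,\qquad \nu=\tfrac N2-s,\qquad \beta=\tfrac{n-2s}2=\kappa+\nu,\qquad p=\tfrac{n+2s}{n-2s}=1+\tfrac{2s}\beta .$$
Fermi coordinates near $\Sigma$ are $(x,y)\in\mathbb R^N\times\Sigma$, so that $d=|x|$.

For $s\in(0,1)$ we use the extension of [CS], with points $X=(z,h)\in\mathbb R^{n+1}_+$ and Poisson kernel $P_h$. Put
$$\mathcal L=\Delta_X+\tfrac{1-2s}h\partial_h,\qquad \mathcal BW=-c_s\lim_{h\to0}h^{1-2s}\partial_hW,\qquad d\mathfrak m=c_sh^{1-2s}dX,$$
where $c_s$ is chosen so that $\mathcal B(P_h*u)=(-\Delta)^su$.

## 2. Geometric motivation

### 2.1. The dimensional restriction

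For $s=1$, Schoen and Yau [SY] proved that completeness forces $k\le\frac{n-2}2$. For $s\in(0,1)$ and $\Sigma=\mathbb R^k$, analytic continuation gives $(-\Delta)^sd^{-\beta}=\Lambda d^{-\beta-2s}$, where
$$\Lambda=4^s\,\frac{\Gamma(\frac{n+2s}4)}{\Gamma(\frac{n-2s}4)}\,\frac{\Gamma(\frac{n-2k+2s}4)}{\Gamma(\frac{n-2k-2s}4)} .$$
The sign of $\Lambda$ is the obstruction found in [GMS] for polyhomogeneous conformal factors. For $k>\frac{n-2s}2$, we have $0\le\Lambda<\infty$ exactly when
$$\frac{n+2s}2+2j<k\le\frac{n-2s}2+2j+2\quad\text{for some integer }j\ge0, \tag{2.1}$$
and $\Lambda=0$ exactly at the right endpoints. The conjecture lists all these values except the endpoints with $j$ even.

### 2.2. Known constructions

| | $0<k<\frac{n-2s}2$ | $k=\frac{n-2s}2$ | $k>\frac{n-2s}2$ |
|---|---|---|---|
| $s=1$ | [MP] | [P] | none [SY] |
| $s\in(0,1)$ | [ACD] | [CD] | Theorems 3.2, 3.3 |
| $s=2$ | [HS] | Theorem 3.4 | not considered |

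For $s=1$, Li and Zhang [LZ] have recently treated closed sets of Hausdorff dimension below $\frac{n-2}2$.

In the critical dimension, the normal profile solves the Lane–Emden equation with Serrin's exponent. Its singularities were classified in [CD, Theorem 4.1] through an asymptotic first order ODE. Lü and Xu [LX] have since sharpened that classification and extended it, with examples, to all orders.

Above the critical dimension, we know of no earlier construction for a general $\Sigma$.

## 3. Main results

### 3.1. Renormalized solutions

**Definition 3.1.** Let $s\in(0,1)$, and let $u\in C^\infty(\mathbb R^n\setminus\Sigma)$ be positive and $O(|z|^{2s-n})$ at infinity. We call $u$ a *renormalized solution* of (1.1) if it is the restriction of a distribution $U$ on $\mathbb R^n$ such that
$$(-\Delta)^sU=u^p\ \text{ in }\mathbb R^n\setminus\Sigma,\qquad |P_h*U(z)|\le C(d(z)+h)^{-\beta}.$$

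The bound says that $U$ scales no worse than the model $d^{-\beta}$. By dominated convergence, it gives $\langle U,\varphi\rangle=\int u\varphi$ whenever $\varphi$ vanishes on $\Sigma$ to order greater than $\beta-N$. So $U=u$ if $\beta<N$. Otherwise $U$ regularizes $u$ with counterterms on $\Sigma$ of normal order at most $\beta-N$, the order that $d^{-\beta}$ itself needs. This adapts to a submanifold the renormalization at infinity of [DSV], which [CD] suggests for the conjecture.

The distribution $U$ is unique. Indeed, the difference $U'$ of two choices and $(-\Delta)^sU'$ both have compact support. Hence $\widehat{U'}$ and $|\xi|^{2s}\widehat{U'}$ are both entire, which forces $U'=0$.

### 3.2. Singularities of very high dimension

**Theorem 3.2 (Existence).** *Let $s\in(0,1)$ and let $k$ satisfy (2.1). Assume that $n\ge50$ or $\Lambda=0$. Then for every $\Sigma$ there are infinitely many renormalized solutions with $g_u$ complete. As $d\to0$,*
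$$u\sim\Lambda^{\frac\beta{2s}}d^{-\beta}\quad\text{if }\Lambda>0,\qquad\quad u\sim c(n,k)\,d^{-\beta}\Big(\log\frac1d\Big)^{-\frac\beta{2s}}\quad\text{if }\Lambda=0 .$$

For example, with $s=\frac12$ the theorem applies to every closed hypersurface of $\mathbb R^5$.

**Theorem 3.3 (Non-existence).** *Let $s\in(0,1)$ and $k>\frac{n-2s}2$, and suppose that (2.1) fails. Then no renormalized solution has $g_u$ complete.*

Thus, for $n\ge50$ and $k>\frac{n-2s}2$, condition (2.1) is necessary and sufficient.

### 3.3. The critical dimension at every order

**Theorem 3.4.** *Let $1\le k<\frac n2$ and $s=\frac n2-k$. For every $\Sigma$ there is a positive $u\in C^\infty(\mathbb R^n\setminus\Sigma)$ with $u=(-\Delta)^{-s}u^p$ and $g_u$ complete. Near $\Sigma$, $u\sim c(n,k)\,d^{-k}(\log\frac1d)^{-k/2s}$.*

For $s=2$ and even $n\ge6$, this supplies the borderline case $k=\frac{n-4}2$ of the result of [HS] on the sphere.

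## 4. Computations in radial coordinates

Except in Lemma 5.1 and Section 8, we assume from now on that $s\in(0,1)$ and $k>\frac{n-2s}2$. In particular, $\kappa>|\nu|$.

In $\mathbb R^N\setminus\{0\}$ one has $(-\Delta)^s|x|^{-\nu-\zeta}=\Theta(\zeta)|x|^{-\nu-\zeta-2s}$, where
$$\Theta(\zeta)=\Phi(\nu+\zeta)\Phi(\nu-\zeta),\qquad \Phi(r)=2^s\frac{\Gamma(\frac r2+s)}{\Gamma(\frac r2)} .$$
This identity persists for the meromorphically continued distributions $|x|^{-\nu-\zeta}$ of [GS]. Put $\lambda(\xi)=\Theta(\kappa+\xi)$, so that $\lambda(0)=\Lambda$. For $u=|x|^{-\beta}v(t)$ with $t=-\log|x|$, the equation becomes
$$\lambda(\partial_t)v=v^p. \tag{4.1}$$
Here $\lambda(\partial_t)$ is the Fourier multiplier $\lambda(i\xi)$, which is a symbol of order $2s$ when $\Lambda$ is finite.

Let $m_i=\frac N2+2i$ for $i\ge0$. The zeros of $\Theta$ are $\pm(m_i-s)$, and its poles are $\pm P_i$ with $P_i=m_i+s$.

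**Lemma 4.1.** *We have $\xi\operatorname{Im}\lambda(i\xi)<0$ for real $\xi\neq0$, and*
$$\frac{\Theta(\zeta')-\Theta(\zeta)}{\zeta-\zeta'}=\sum_{i\ge0}\frac{r_i(\zeta+\zeta')}{(P_i^2-\zeta^2)(P_i^2-\zeta'^2)},\qquad r_i>0. \tag{4.2}$$
*For $q\ge0$, the solutions of $\Theta=q$ are $\pm\mu_i$, where $\mu_0^2\in(-\infty,\nu^2]$ and $\mu_i\in(m_{i-1}+s,\,m_i-s]$ for $i\ge1$. Moreover,*
$$\frac1{\Theta(\zeta)-q}=\sum_{i\ge0}\frac{c_i}{\mu_i^2-\zeta^2},\qquad c_i>0. \tag{4.3}$$

*Proof.* In the variable $\zeta^2$ the zeros and poles interlace, starting with a zero. The product formula for $\Gamma$ therefore shows that $-\Theta$ maps the upper half-plane to itself, and so does $1/(\Theta-q)$. Since $\Theta(i\omega)\sim\omega^{2s}$ as $\omega\to\infty$, their Herglotz representations are (4.2) and (4.3). ∎

Residue expansions of this kind were used in [ACD]. For $q\ne\Lambda$, (4.3) shows that $(\lambda(\partial_t)-q)^{-1}$ is convolution with
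$$G_q(\tau)=G^\flat(\tau)+\sum_{\xi>0}\frac{e^{\xi\tau}}{|\lambda'(\xi)|}\mathbf 1_{\tau<0}+\sum_{\xi<0}\frac{e^{\xi\tau}}{\lambda'(\xi)}\mathbf 1_{\tau>0}, \tag{4.4}$$
where $\xi$ runs over the roots $\pm\mu_i-\kappa$ with $i\ge1$, and
$$G^\flat(\tau)=-c_0e^{-\kappa\tau}\frac{\sinh\mu_0\tau}{\mu_0}\mathbf 1_{\tau>0}.$$
The series converges in $L^1(e^{\theta|\tau|}d\tau)$ for small $\theta>0$. The kernel changes sign, so comparison arguments are unavailable.

When (2.1) holds, choose $J\ge1$ with $m_{J-1}+s<\kappa\le m_J-s$, and set
$$a=m_J-s-\kappa\ge0,\qquad b=\kappa-m_{J-1}-s>0,\qquad \alpha(q)=\mu_J-\kappa\in(-b,a].$$
The function $\alpha$ decreases, with $\alpha(0)=a$ and $\alpha(\Lambda)=0$. Since $2(m_J-\kappa)$ is an integer,
$$a+b=2-2s,\qquad \tfrac12-s\le a,b\le\tfrac32-s. \tag{4.5}$$
In particular, $\Lambda=0$ means $a=0$, which forces $s=\frac12$.

## 5. Construction of the singular profile

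### 5.1. Sketch of main ideas

Assume (2.1). When $\Lambda>0$, we seek a solution of (4.1) that increases from $0$ to $A=\Lambda^{1/(p-1)}$.

In [CD] the nonlocal equation is compared with a first order ODE where $v$ is small. We need such a comparison on the whole line. To obtain it, we linearize at the current value of $v$ and remove the root $\alpha$ from (4.4). The remainder has relative size $O(1/n)$. A homotopy in the nonlinearity, as in the theory of nonlocal travelling waves [BFRW], then produces the profile.

### 5.2. Small nonlinearities

**Lemma 5.1.** *Let $m_*,\theta>0$ and $K\in L^1(e^{\theta|\tau|}d\tau)$. Let $g\in C^1[0,v_*]$ vanish exactly at the endpoints. If $\epsilon=\max|g'|$ is small in terms of $m_*,\theta,K$, then there is a $C^1$ function $v:\mathbb R\to(0,v_*)$ with $v(0)=v_*/2$ and*
$$v'=-m_*g(v)+K*(g(v))'=-m_*g(v)(1+O(\epsilon)). \tag{5.1}$$
*If $g'(0)=0$, the term $O(\epsilon)$ tends to zero as $v\to0$.*

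*Proof.* Given $\varrho\in L^\infty$ with $|\varrho-1|\le\frac12$, solve $v'=-m_*g(v)\varrho$ with $v(0)=v_*/2$. Then $|(\log|g(v)|)'|\le2m_*\epsilon\le\theta$. Hence
$$\tilde\varrho=1+\frac{K*(g'(v)g(v)\varrho)}{g(v)}$$
satisfies $|\tilde\varrho-1|\le2\epsilon\int|K|e^{\theta|\tau|}$.

Weak-* convergence of $\varrho$ implies locally uniform convergence of $v$, and hence bounded pointwise convergence of $\tilde\varrho$. The Schauder–Tychonoff theorem gives a fixed point, which is continuous. The last assertion follows by dominated convergence. ∎

Take $m_*=1/|\lambda'(0)|$, and let $K$ be the series (4.4) for $q=\Lambda$, which omits the root $0$. The symbol of $-m_*+K*\partial_t$ is $\xi/(\lambda(\xi)-\Lambda)$, which has no zeros on $i\mathbb R$. Thus (5.1) gives
$$(\lambda(\partial_t)-\Lambda)v=g(v).$$

If $\Lambda=0$, take $v_*$ small and $g(v)=v^p\chi(v/v_*)$. Here $\chi$ is smooth, equals $1$ on $[0,\frac12]$, is positive on $[0,1)$, and vanishes at $1$. We obtain a decreasing $v$ that solves (4.1) for $t>0$, with
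$$v(t)\sim((p-1)m_*t)^{-\beta/2s},\qquad v'/v\to0\qquad\text{as }t\to\infty. \tag{5.2}$$

### 5.3. The a priori estimate

Let $\Lambda>0$. For $\ell\in(0,1]$, consider
$$\lambda(\partial_t)v=f_\ell(v):=(1-\ell)\Lambda v+\ell|v|^{p-1}v. \tag{5.3}$$
Put
$$q(t)=f_\ell'(v(t)),\quad q_-=f_\ell'(0),\quad q_+=f_\ell'(A),\quad \sigma=-\alpha(q_+)>0,\quad \bar w(t)=\alpha(q(t))+\sigma .$$

**Lemma 5.2.** *Let $n\ge50$. Suppose that $v\in C^1$ solves (5.3), that $0<v<A$, and that $w=v'/v$ satisfies $0<w\le\frac32\bar w$. Then $0.4\,\bar w\le w\le1.45\,\bar w$.*

*Proof.* Put $\delta=1/\beta<1/24$ and $D=-\Theta'/\Theta$. Note that $p-1=2s\delta$ and $\kappa\ge13$.

**Step 1: Slow variation.** We have $\int_{\kappa-\sigma}^\kappa D=\log(q_+/\Lambda)\le\log p$. By Lemma A.1(1),
$$\sigma\le\tfrac23\delta,\qquad \frac b{b-\sigma}\le p^{1+b/2s}\le\min\{pe^{b\delta},\,1.1\}. \tag{5.4}$$
Also $0<q'\le(p-1)qw$ and $\bar w'=-q'/(qD(\mu_J))$. Hence $-\delta\bar w\le\bar w'\le0$.

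Fix $t_0$, and write $v_0,q,\alpha,\bar w$ for the values at $t_0$. By continuity we may assume $q\neq\Lambda$. By (4.5) and (5.4), $Y=\frac32\bar w$ satisfies
$$\alpha\le Y\le2.3,\qquad pY\le\alpha+1 .$$
Define
$$R=f_\ell(v)-f_\ell(v_0)-q(v-v_0)=\ell v_0^p\,\phi(\log(v/v_0)),\qquad \phi(r)=e^{pr}-pe^r+p-1 .$$
We have $\ell pv_0^{p-1}\le q$, and $\phi(-r)/r^2$ decreases for $r>0$. Therefore, for $\tau>0$,
$$0\le R(t_0+\tau)\le\frac{qv_0}p\phi(Y\tau),\qquad 0\le R(t_0-\tau)\le\frac{qv_0}pe^{2\delta\tau}\phi(-Y\tau). \tag{5.5}$$
We will integrate these bounds using
$$\int_0^\infty e^{-\eta\tau}\phi(\pm Y\tau)\,d\tau=\frac{p(p-1)Y^2}{\eta(\eta\mp Y)(\eta\mp pY)} .$$

**Step 2: The first order equation.** By (5.3),
$$v-v_0=G_q*R-\frac{\Lambda v_0-f_\ell(v_0)}{\Lambda-q}.$$
Applying $\partial_t-\alpha$ at $t_0$ gives
$$w(t_0)=w_0+\frac1{v_0}\,G_q*(R'-\alpha R)(t_0),\qquad w_0=\frac{\alpha\,(q_+-q)}{p\,(\Lambda-q)}. \tag{5.6}$$

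The quantity $pw_0/\bar w$ is the quotient of two sums (4.2) with positive terms. Both have $\zeta=\kappa+\alpha$, and $\zeta'$ equals $\kappa-\sigma$ and $\kappa$ respectively. The quotient of corresponding terms lies between
$$\Big(1-\frac\sigma\kappa\Big)\frac{a+2s}{a+2s+\sigma}\qquad\text{and}\qquad\frac b{b-\sigma}\cdot\frac\kappa{\kappa-\sigma}.$$
Hence, by (4.5) and (5.4),
$$0.85\le w_0/\bar w\le1.07. \tag{5.7}$$

**Step 3: The roots with $i\ge1$.** Since $R(t_0)=0$, integration by parts replaces $R'-\alpha R$ by $(\xi-\alpha)R$ in the term of (4.4) indexed by $\xi$. In particular, $\xi=\alpha$ contributes nothing. By Lemma A.1, $|\lambda'(\xi)|\ge3sq$, and the $\mu_i$ are $2$-separated.

The $j$th root above $\alpha$ satisfies $\xi\ge\alpha+2j$. Its contribution to (5.6) is at most
$$\delta\bar w\,\frac{(\xi-\alpha)Y}{\xi(\xi-pY)^2}\le\frac{2.3\,\delta\bar w}{(2j-1)^2}.$$
When $\alpha<0$, we have used $Y\le\delta$. The sum over $j$ is at most $2.84\,\delta\bar w$.

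For a root $\xi<\alpha$, put $\eta=|\xi|-2\delta$. Then $\eta+Y\ge(1-\delta)|\xi-\alpha|$, so its contribution is at most
$$\delta\bar w\,\frac{|\xi-\alpha|Y}{\eta(\eta+Y)^2}\le1.05\,\delta\bar w\,\frac{2.3}{\eta(\eta+2)}$$
in absolute value. These $\eta$ form two $2$-separated sets, bounded below by $0.4$ and by $13$. By telescoping, the total is at most $3.12\,\delta\bar w$.

**Step 4: The term $G^\flat$.** We show that it contributes at most $3\delta\bar w$ in absolute value.

Suppose first that $\mu_0\ge0$. After integration by parts, $R(t_0-\tau)$ is integrated against
$$c_0e^{-\kappa\tau}\Big[(\kappa+\alpha-\mu_0)\frac{\sinh\mu_0\tau}{\mu_0}-e^{-\mu_0\tau}\Big].$$
The two terms have opposite signs, so it suffices to bound each of them.

Put $\eta_\pm=\kappa\pm\mu_0-2\delta$ and $F(\eta)=1/[\eta(\eta+Y)(\eta+pY)]$. Then $\eta_-\ge0.4$ and $2Y\le0.4\,\eta_+$. Also $sqc_0\le\eta_-\eta_+$ by Lemma A.1(3). Since $\eta^3F$ increases,
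$$\frac{F(\eta_-)-F(\eta_+)}{\eta_+-\eta_-}\le\frac{F(\eta_-)}{\eta_+}\Big(1+\frac{2\eta_-}{\eta_+}\Big),$$
understood as a limit if $\mu_0=0$. By (5.5), the first term contributes at most
$$3\delta\bar w\,\frac{(\eta_-+Y+2\delta)(Y+0.4\,\eta_-)}{(\eta_-+Y)^2}\le3\delta\bar w .$$
The second contributes at most $3\delta\bar w\,Y/\eta_+$.

Suppose next that $\mu_0=i\omega$ with $\omega>0$. By Lemma A.1(3),
$$|G^\flat(\tau)|\le(sq)^{-1}(\kappa^2\tau+\omega)e^{-\kappa\tau}.$$
Since $|\phi'(-r)|\le p(p-1)r$, Step 1 gives
$$|R'-\alpha R|(t_0-\tau)\le(p-1)qv_0Y^2\,\tau e^\tau .$$
The contribution is therefore at most
$$3\delta\bar w\Big(\frac{2Y\kappa^2}{(\kappa-1)^3}+\frac{Y\omega}{(\kappa-1)^2}\Big). \tag{5.8}$$

To bound $Y\omega$, put $b'=b+\alpha$ and $r=(b-\sigma)/b'\in(0,1)$, so that $\bar w=(1-r)b'$. By (4.5) and (5.4), we have $b'+2s\le2$ and $(1-2s)_+\le2.2(b-\sigma)$. Thus
$$\bar w\Big(1+\frac{2s}{b'}\Big)^{1/2s}\le\frac{2\bar w}{b'}e^{(1-2s)_+/b'}\le2(1-r)e^{2.2r}\le3.02 .$$
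Lemma A.1(4) now gives $Y\omega\le2.3+4.53(\kappa+2.5)\le5.6\,\kappa$. For $\kappa\ge13$, the bracket in (5.8) is at most $0.45+0.51<1$.

Altogether, $|w-w_0|\le9\delta\bar w\le0.375\,\bar w$. With (5.7), this proves the lemma. ∎

### 5.4. Continuation

**Proposition 5.3.** *If $n\ge50$ and $\Lambda>0$, then (4.1) has an increasing solution with $v\asymp\min\{1,e^{at}\}$, $v(+\infty)=A$, and $v'/v$ bounded.*

*Proof.* Write (5.3) as $v=G_0*f_\ell(v)$. Convolution with $G_0$ gains $2s$ derivatives, so bounded solutions satisfy uniform $C^{1,\epsilon}$ bounds for some $\epsilon>0$.

Let $\mathcal I$ be the set of $\ell\in(0,1]$ for which a solution satisfying the hypotheses of Lemma 5.2 exists. By that lemma, every such solution increases from $0$ to $A$.

*$\mathcal I$ is nonempty.* For small $\ell$, apply Lemma 5.1 with $g=\ell(v^p-\Lambda v)$ on $[0,A]$. The solution has $w/\bar w=1/p+O(\ell)$.

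*$\mathcal I$ is closed in $(0,1]$.* Normalize $v(0)=A/2$ and apply the Arzelà–Ascoli theorem. The bounds of Lemma 5.2 pass to the limit. They imply $v'\le C\min\{v,A-v\}$, so the limit takes values in $(0,A)$.

*$\mathcal I$ is open in $(0,1]$.* Fix $\ell_0\in\mathcal I$ and a corresponding solution $v$. The linearization $\varphi\mapsto\varphi-G_0*(q\varphi)$ is Fredholm on $C_0(\mathbb R)$, because its limiting symbols $1-q_\pm/\lambda(i\xi)$ do not vanish.

A nonzero element of its cokernel yields a nonzero $\varphi\in L^1$ with $\lambda(-\partial_t)\varphi=q\varphi$. Since $q$ is Lipschitz, bootstrapping gives $\varphi\in H^{1+2s}$. Multiplying by $\varphi'$, we obtain
$$\frac1{2\pi}\int\xi\operatorname{Im}\lambda(-i\xi)\,|\hat\varphi|^2\,d\xi+\frac12\int q'\varphi^2\,dt=0 .$$
This contradicts Lemma 4.1. The linearization is therefore onto. The implicit function theorem gives solutions $v_\ell$ for $\ell$ near $\ell_0$, with limits $0$ and $A$. They converge to $v$ uniformly as $\ell\to\ell_0$, and so do their first derivatives.

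It remains to control the tails. Put $\alpha_\pm=\alpha(q_\pm)$, and use
$$v_\ell'=G_{q_\pm}*\big((q-q_\pm)v_\ell'\big).$$
For $c$ strictly between $0$ and $\alpha_\pm$, estimate this equation in the sup norm with weight $\min\{e^{-ct},L\}$. The factor $q-q_\pm$ is small near $\pm\infty$, so that part is absorbed. Letting $L\to\infty$ gives $v_\ell'=O(e^{ct})$.

Since $f_\ell'$ is Hölder continuous, $(q-q_\pm)v_\ell'$ then decays at a strictly faster exponential rate than $e^{\alpha_\pm t}$. Separating the root $\alpha_\pm$ in (4.4), we find that as $t\to\pm\infty$, uniformly in $\ell$,
$$v_\ell'=e^{\alpha_\pm t}\big(C_\pm+O(e^{-\epsilon|t|})\big),\qquad C_\pm=\frac{\pm1}{|\lambda'(\alpha_\pm)|}\int e^{-\alpha_\pm t}(q_\pm-q)v_\ell'\,dt .$$
The constants $C_\pm$ are continuous and positive at $\ell_0$. It follows that $0<v_\ell<A$, and that $w_\ell/\bar w_\ell\to w/\bar w$ uniformly on $\mathbb R$. By Lemma 5.2, nearby values of $\ell$ belong to $\mathcal I$.

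Thus $1\in\mathcal I$. For $\ell=1$ we have $\alpha_-=a$, which gives the stated decay. ∎

### 5.5. Extension of the profile

Let $v$ be the profile of Proposition 5.3 or of (5.2). Put
$$u_T(x)=|x|^{-\beta}v(T-\log|x|),\qquad \varepsilon=v(T).$$
We let $T\to-\infty$ if $\Lambda>0$, and $T\to+\infty$ if $\Lambda=0$. In both cases $\varepsilon\to0$. For any fixed $\theta>0$,
$$c\,\varepsilon e^{-\theta t/2}\le v(T+t)\le C\varepsilon e^{at}\qquad(t\ge0). \tag{5.9}$$

**Lemma 5.4.** *Let $\rho=|(x,h)|$. On $\{0<\rho<1\}\subset\overline{\mathbb R^{N+1}_+}$ there is a function $W_T$, radial in $x$ and of locally finite energy, such that $\mathcal LW_T=0$, $W_T|_{h=0}=u_T$ and $\mathcal BW_T=u_T^p$. This function and all its iterated derivatives along $\rho\partial_{x_i}$ and $\rho\partial_\rho$ are $O(u_T(\rho))$, uniformly in $T$.*

*Proof.* Let $\bar\varphi$ be the spherical mean of $\varphi$, and let $\Pi\bar\varphi$ be its Taylor polynomial of degree $2J-2$ at $0$. Define
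$$\langle U_T,\varphi\rangle=\int u_T\,(\bar\varphi-\Pi\bar\varphi)\,dx .$$
This integral is controlled by $\int v(T+t)\min\{e^{bt},e^{-(a+2s)t}\}\,dt$.

For $v=e^{i\xi t}$, the same formula gives the analytic continuation of the corresponding power of $|x|$ [GS, Ch. I]. By superposition, $(-\Delta)^sU_T=|x|^{-\beta-2s}\lambda(\partial_t)v$ away from $0$.

Set $W_T=P_h*U_T$. After rescaling any dyadic annulus to unit size, the controlling integral is at most a constant times the local value of $v$. The bounds follow from interior regularity for $(-\Delta)^s$ and its extension. ∎

## 6. Singular Yamabe metrics: Proof of Theorem 3.2

### 6.1. General strategy

As in [MP, ACD], we concentrate the profile along $\Sigma$ and correct it. We work with the local problem
$$\mathcal LW=0,\qquad \mathcal BW=W^p\quad\text{away from }\Sigma. \tag{6.1}$$

This problem is Kelvin invariant, so we treat $\infty$ as an ordinary boundary point of the compact space $\mathbb M=\overline{\mathbb R^{n+1}_+}\cup\{\infty\}$. Near $\infty$, all norms and pointwise bounds refer to the Kelvin transform. Extend $\rho=(d^2+h^2)^{1/2}$ from a neighborhood of $\Sigma$ to a smooth positive function on $\mathbb M\setminus\Sigma$.

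Let $\mathcal Q(W,\varphi)=\int\nabla W\cdot\nabla\varphi\,d\mathfrak m$. Let $\mathcal X_\gamma$ be the completion of $C_c^\infty(\mathbb M\setminus\Sigma)$ in the norm
$$\|W\|_\gamma^2=\int\rho^{2\gamma}\big(|\nabla W|^2+\rho^{-2}W^2\big)\,d\mathfrak m .$$
Scaling the trace inequality gives
$$\int_{\partial\mathbb M}\rho^{2\gamma-2s}W^2\le C\|W\|_\gamma^2. \tag{6.2}$$

Let $\mathcal H_q$ be the self-adjoint operator on the weighted half-sphere $\mathbb S^N_+$ with quadratic form $\int(|\nabla\psi|^2+\nu^2\psi^2)-q\int_\partial\psi^2$. Its spectrum is discrete. Fix $\theta\in(0,\frac12)$ so that $\gamma=\kappa-\theta>0$ satisfies
$$\gamma^2\notin\operatorname{spec}\mathcal H_0\cup\operatorname{spec}\mathcal H_{p\Lambda}. \tag{6.3}$$

We measure higher regularity by conormal derivatives, as in [M]. Fix finitely many smooth vector fields $Z$ on $\mathbb M$, tangent to $\partial\mathbb M$ and to $\Sigma$, whose restrictions generate the vector fields of $\partial\mathbb M$ tangent to $\Sigma$. Near $\Sigma$, take them horizontal and independent of $h$. Put
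$$\|W\|_{\mathcal X}=\sum_{|I|\le n}\|Z^IW\|_\gamma,\qquad \|F\|_{\mathcal Y}=\sum_{|I|\le n}\|Z^IF\|_{(\mathcal X_{-\gamma})'} .$$

In Fermi coordinates,
$$\Delta_z=\Delta_x-H(y)\cdot\nabla_x+(\text{a second order operator in the fields }Z), \tag{6.4}$$
where $H$ is the mean curvature vector. We cancel the middle term with
$$W_T^1=-\frac1{2k}\Big[\rho^2H\cdot\nabla_xW_T-2(H\cdot x)(\rho\partial_\rho+\beta)W_T\Big],$$
which comes from a special conformal vector field. Direct computation in the variables $(x,h)$, using $p\beta=\beta+2s$, gives
$$\mathcal L_{x,h}W^1_T=H\cdot\nabla_xW_T,\qquad \mathcal BW_T^1=pu_T^{p-1}W_T^1. \tag{6.5}$$
Moreover, $Z^IW_T^1=O(\rho\,u_T(\rho))$.

To secure positivity away from $\Sigma$, we use
$$W_\Sigma(X)=\int_\Sigma|X-y|^{2s-n}\,dy>0 .$$
It satisfies $\mathcal LW_\Sigma=0$ and $\mathcal BW_\Sigma=0$ off $\Sigma$. Changing variables along the flows of the fields $Z$ gives $|Z^IW_\Sigma|+\rho|\nabla Z^IW_\Sigma|\le CW_\Sigma$. Since $W_\Sigma\lesssim\rho^{-\max\{2\nu,0\}}(1+|\log\rho|)$ and $\max\{2\nu,0\}<\beta-\theta$, we have $\|W_\Sigma\|_{\mathcal X}<\infty$.

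The approximate solution is
$$\bar W=\chi(\rho)(W_T+W_T^1)+M\varepsilon W_\Sigma,\qquad \bar u=\bar W|_{\partial\mathbb M}.$$
Here $\chi$ is a fixed cut-off, equal to $1$ near $0$, with support so small that $|W_T^1|\le u_T/2$ there on the boundary. We choose $M$ large first, and then $\varepsilon$ small. Constants are independent of both.

By Lemma 5.4 and (5.9),
$$|Z^I\bar u|\le C\bar u,\qquad c\,\varepsilon(\rho^{\theta/2-\beta}+M)\le\bar u\le C\rho^{-\beta}. \tag{6.6}$$
Also, $\bar u\to0$ locally uniformly off $\Sigma$ as $\varepsilon\to0$.

### 6.2. Error estimate

**Lemma 6.1.** *The functional $E(\varphi)=\mathcal Q(\bar W,\varphi)-\int_{\partial\mathbb M}\bar u^p\varphi$ satisfies $\|E\|_{\mathcal Y}\le C\varepsilon$.*

*Proof.* All bounds below also hold after applying $Z^I$. By (6.4), (6.5) and (5.9),
$$\mathcal L\bar W=O(\varepsilon\rho^{-\beta-a}).$$
Where $\chi=1$, Taylor's formula gives
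$$\mathcal B\bar W-\bar u^p=O(\varepsilon\rho^{2-a-\beta-2s})+O(M\varepsilon W_\Sigma\,\bar u^{p-1}).$$
Elsewhere this boundary error is $O((M\varepsilon)^p)=o(\varepsilon)$.

The interior term and the first boundary term have norm at most
$$C\varepsilon\Big(\int_0^1\rho^{2(2-a-\theta)}\,\frac{d\rho}\rho\Big)^{1/2},$$
which is finite by (4.5). The term containing $W_\Sigma$ has norm $o(\varepsilon)$ by dominated convergence, because $\rho^{2s}\bar u^{p-1}$ is bounded and tends to zero pointwise. ∎

### 6.3. Linear theory

Put $q(t)=pv(T+t)^{p-1}$ if $\Lambda>0$, and $q\equiv0$ if $\Lambda=0$. In both cases $q'$ is nonnegative and bounded, and $q$ has limits $q_-=0$ and $q_+=p\Lambda$. This monotonicity allows a multiplier argument of Rellich–Carleman type.

**Lemma 6.2 (Flat estimate).** *For $\Sigma=\mathbb R^k$ and $\rho=|(x,h)|=e^{-t}$, we have, uniformly in $T$,*
$$\|\varphi\|_{-\gamma}\le C\sup_{\|W\|_\gamma\le1}\Big[\mathcal Q(W,\varphi)-\int_{h=0}q\rho^{-2s}W\varphi\Big].$$

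*Proof.* Write $\varphi=\rho^{\gamma-\nu}\psi$, and take the Fourier transform in $y$, with frequency $\eta$. The claim becomes $\|\psi\|_{\mathcal E}\le C\|\mathcal T\psi\|_{\mathcal E'}$ on $\mathbb R\times\mathbb S^N_+$, uniformly in $\eta$, where
$$\mathcal T=-\partial_t^2+2\gamma\partial_t+\mathcal H_{q(t)}-\gamma^2+|\eta|^2e^{-2t},\qquad \|\psi\|^2_{\mathcal E}=\|\psi\|_{H^1}^2+\|\eta e^{-t}\psi\|^2 .$$
Unmarked norms are weighted $L^2$ norms.

For a large constant $L$, the operator $\mathcal T+L$ is coercive on $\mathcal E$. After subtracting $(\mathcal T+L)^{-1}\mathcal T\psi$ from $\psi$, we may therefore assume $F=\mathcal T\psi\in L^2$, and we need only prove $\|\psi\|_{\mathcal E}\le C\|F\|$. Coercivity also gives
$$\|\psi\|_{\mathcal E}\le C(\|\psi\|+\|F\|). \tag{6.7}$$

Test the equation with $\psi_t$, which is justified by symmetric difference quotients. This yields
$$2\gamma\|\psi_t\|^2+\|\eta e^{-t}\psi\|^2+\frac12\int_\partial q'|\psi|^2=\operatorname{Re}\langle F,\psi_t\rangle .$$
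Hence $\|\psi_t\|+\|\eta e^{-t}\psi\|\le C\|F\|$.

To bound $\|\psi\|$, fix a small $\epsilon>0$ and divide $\mathbb R$ into unit intervals $I$ of three types.

1. If $|\eta|^2e^{-2t}\ge\epsilon$ somewhere on $I$, then $\|\psi\|_I\le C_\epsilon\|\eta e^{-t}\psi\|_I$.
2. Otherwise, suppose $|q-q_\pm|\le\epsilon$ on $I$ for one sign. Average the equation against a bump function on $I$, and invert $\mathcal H_{q_\pm}-\gamma^2$ using (6.3). With Poincaré's inequality in $t$, this gives
$$\|\psi\|_I\le C\big(\|\psi_t\|_I+\|F\|_I+\epsilon\|\psi\|_{H^1(I)}\big).$$
3. At most $C_\epsilon$ intervals remain. On them, use $\sup_t\|\psi(t)\|^2\le2\|\psi\|\|\psi_t\|$.

Summing gives $\|\psi\|^2\le C\epsilon^2\|\psi\|^2_{\mathcal E}+C_\epsilon\|F\|(\|F\|+\|\psi\|)$. Together with (6.7), this proves the claim. ∎

Let $V=p\bar u^{p-1}$ and $\mathcal Q_V(W,\varphi)=\mathcal Q(W,\varphi)-\int_{\partial\mathbb M}VW\varphi$.

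**Proposition 6.3.** *For small $\varepsilon$, there is a linear map $\mathcal R$ with $\mathcal Q_V(\mathcal RF,\cdot)=F$ and $\|\mathcal RF\|_{\mathcal X}\le C\|F\|_{\mathcal Y}$.*

*Proof.* **Step 1: An estimate for the adjoint.** Write $[\varphi]=\sup_{\|W\|_\gamma\le1}\mathcal Q_V(W,\varphi)$. We claim that
$$\|\varphi\|_{-\gamma}\le C[\varphi]. \tag{6.8}$$

First suppose that $\varphi$ is supported in $\{\rho\le r_0\}$. Choose a partition $\sum\chi_j(y)^2=1$ on $\Sigma$ at scale $\sqrt{r_0}$, with bounded overlap. In each Fermi chart, $\mathcal Q_V$ differs from the flat form by $o(1)\|W\|_\gamma\|\varphi\|_{-\gamma}$ as $r_0,\varepsilon\to0$.

Lemma 6.2 gives $W_j$ with $\|W_j\|_\gamma=\|\chi_j\varphi\|_{-\gamma}$ whose flat pairing with $\chi_j\varphi$ is at least $c\|\chi_j\varphi\|^2_{-\gamma}$. Cutting $W_j$ off to $\{\rho\le2r_0\}$ preserves this pairing and increases the norm by a bounded factor. Now test with $\sum\chi_jW_j$. The commutators are small because $\rho|\nabla\chi_j|\le C\sqrt{r_0}$. This proves (6.8) for such $\varphi$ when $r_0$ is small, and we fix $r_0$.

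For general $\varphi$, a cut-off in $\rho$ then gives
$$\|\varphi\|_{-\gamma}\le C[\varphi]+C\|\varphi\|_{H^1(\mathbb M)}.$$
The form $\mathcal Q$ is coercive on $H^1(\mathbb M)$ by Hardy's inequality, and $\mathcal X_{-\gamma}\subset\mathcal X_\gamma$. Hence, by (6.2),
$$c\|\varphi\|^2_{H^1(\mathbb M)}\le\mathcal Q_V(\varphi,\varphi)+\int V\varphi^2\le C[\varphi]\,\|\varphi\|_{-\gamma}+C\sup(\rho^{2\gamma+2s}V)\,\|\varphi\|^2_{-\gamma}.$$
The supremum tends to zero with $\varepsilon$, and (6.8) follows.

**Step 2: The right inverse.** By (6.8) and the Lax–Milgram theorem, the system
$$(\Psi,\cdot)_\gamma-\mathcal Q_V(\cdot,\varphi)=F_1,\qquad \mathcal Q_V(\Psi,\cdot)=F$$
defines an isomorphism from $\mathcal X_\gamma\times\mathcal X_{-\gamma}$ onto its dual, with uniformly bounded inverse. Take $F_1=0$ and set $\mathcal RF=\Psi$.

Conjugate this system by a composition of $n$ flows of fields $Z$. We have $|Z^I\rho|\le C\rho$, $|Z^Ih|\le Ch$ and $|Z^IV|\le CV$. So the conjugated system is smooth in the flow times, in operator norm and uniformly in $\varepsilon$. The same then holds for its inverse. Differentiating at time zero bounds $\|Z^I\Psi\|_\gamma$ by $C\|F\|_{\mathcal Y}$ for $|I|\le n$. ∎

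### 6.4. The nonlinear fixed point argument

We seek $W=\bar W+\Psi$. With $\psi$ the trace of $\Psi$, it suffices to solve
$$\Psi=\mathcal R\big(-E+\mathcal N(\psi)\big),\qquad \mathcal N(\psi)=\bar u^p\Big[\Big(1+\frac\psi{\bar u}\Big)^p-1-p\frac\psi{\bar u}\Big]. \tag{6.9}$$

Regard $\partial\mathbb M\setminus\Sigma$ as a manifold with a cylindrical end over the unit normal bundle of $\Sigma$. Its Sobolev space $H^n$ is defined by the fields $Z$ and the measure $\rho^{-N}dz$. It is an algebra and embeds in $L^\infty$. By (6.2),
$$\|\rho^{\beta-\theta}\psi\|_{H^n}\le C\|\Psi\|_{\mathcal X},\qquad \|f\|_{\mathcal Y}\le C\|\rho^{\beta-\theta+2s}f\|_{H^n}$$
for boundary data $f$.

Fix $C_1$ with $\|\mathcal RE\|_{\mathcal X}\le C_1\varepsilon$. On the ball $\|\Psi\|_{\mathcal X}\le2C_1\varepsilon$, (6.6) gives
$$\|\psi/\bar u\|_{H^n}\le C\sup\frac{\rho^{\theta-\beta}}{\rho^{\theta/2-\beta}+M}=:\epsilon_M,$$
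and $\epsilon_M\to0$ as $M\to\infty$. Expanding the bracket in (6.9) as a power series, we obtain
$$\|\mathcal N(\psi_1)-\mathcal N(\psi_2)\|_{\mathcal Y}\le C\epsilon_M\|\Psi_1-\Psi_2\|_{\mathcal X}.$$
For large $M$, the map (6.9) is therefore a contraction of this ball.

### 6.5. Proof of Theorem 3.2

The fixed point gives a weak solution $W$ of (6.1). Its trace $u$ satisfies
$$|u-\bar u|\le\min\{\bar u/2,\ C\varepsilon\rho^{\theta-\beta}\}.$$
Thus $u$ is positive, and it is smooth by local regularity [JLX], also at $\infty$. Moreover $u\sim u_T$ at $\Sigma$, which gives the stated asymptotics.

The length element $u^{1/\beta}$ is comparable to $1/d$ if $\Lambda>0$. If $\Lambda=0$, then $s=\frac12$ and it is comparable to $1/(d\log\frac1d)$. In both cases $g_u$ is complete. The solutions tend to zero off $\Sigma$ as $\varepsilon\to0$, so there are infinitely many.

It remains to construct $U$. By Sobolev embedding in $y$, the integral $\int\rho^{2\gamma-2}\Psi^2h^{1-2s}dx\,dh$ over a normal fiber is bounded uniformly in $y$. So the weighted mean of $W^2$ over a ball of radius $\rho/2$ is $O(\rho^{-2\beta})$. Since $u\le C\rho^{-\beta}$, the local boundedness estimate for subsolutions [FKS] gives $|W|\le C\rho^{-\beta}$. In Euclidean coordinates, $W=O(|X|^{2s-n})$ at infinity.

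For $\varphi\in\mathcal S(\mathbb R^n)$, the function $g_\varphi(h)=\int W(z,h)\varphi\,dz$ is $O(h^{-\beta})$ and satisfies
$$(h^{1-2s}g_\varphi')'=-h^{1-2s}g_{\Delta\varphi}.$$
Integrating this identity repeatedly shows that $U=\lim_{h\to0}W(\cdot,h)$ exists in $\mathcal S'$.

Away from $\xi=0$, the Fourier transform of $W-P_h*U$ solves the Bessel equation in $h$, is bounded, and vanishes at $h=0$. It is therefore zero there. Thus $W-P_h*U$ is a polynomial in $z$, and it vanishes because it decays. Hence $(-\Delta)^sU=\mathcal BW=u^p$ off $\Sigma$, as Definition 3.1 requires. ∎

## 7. Non-existence: Proof of Theorem 3.3

Here $\Lambda<0$ or $\Lambda=\infty$. The kernel $G_0$ of (4.4) is defined, and $\int G_0=1/\Lambda\le0$.

For small $\theta>0$ and $L\ge1$, put $\varpi(t)=\min\{e^{\theta t},Le^{-\theta t}\}$. Since $\log\varpi$ is $\theta$-Lipschitz,
$$\tilde\varpi(t):=\int G_0(\tau)\varpi(t+\tau)\,d\tau\le C\theta\,\varpi(t). \tag{7.1}$$

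On $O(N)$-invariant functions, the eigenvalues of $\mathcal H_0$ are $(m_i-s)^2$, and none equals $\kappa^2$. By the Fourier transform in $t$, the operator $-\partial_t^2+2\kappa\partial_t+\mathcal H_0-\kappa^2$ is then invertible from $H^1$ to its dual. This remains true with small exponential weights.

Let $\psi$ be the solution with Neumann datum $\varpi$. It decays exponentially as $t\to\infty$, and its trace is $\lambda(-\partial_t)^{-1}\varpi=\tilde\varpi$. Splitting $\varpi$ at $t=0$ shows that
$$\|e^{-2\theta t}\psi\|_{H^1(t>0)}\le C\quad\text{uniformly in }L. \tag{7.2}$$

Transplant $\varphi=\rho^{\kappa-\nu}\psi$ to a tube around $\Sigma$. Then $\mathcal B\varphi=d^{\beta-N}\varpi$. Since $\Delta d=\frac{N-1}d+O(1)$, we also have $\mathcal L\varphi=O(|\nabla\varphi|)$.

Let $u$ be a renormalized solution, and apply Green's identity to $W=P_h*U$ and $\chi(\rho)\varphi$. No term arises at $\Sigma$, by the bound $|W|\le C\rho^{-\beta}$, Caccioppoli's inequality and the decay of $\psi$. We obtain
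$$\Big|\int\chi\,u\,d^{\beta-N}\big[\varpi-(d^\beta u)^{p-1}\tilde\varpi\big]\,dz\Big|\le C\int_{t>0}e^{-t}(|\psi|+|\nabla\psi|)\le C,$$
where the last step uses (7.2).

Since $d^\beta u$ is bounded, (7.1) makes the bracket at least $\varpi/2$ for small $\theta$. Letting $L\to\infty$ gives
$$\int\chi\,u\,d^{\beta-N-\theta}\,dz<\infty .$$
So along almost every normal ray, the bounded function $v=d^\beta u$ satisfies $\int^\infty ve^{\theta t}dt<\infty$. The length of such a ray is $\int^\infty v^{1/\beta}dt$. It is finite by Hölder's inequality if $\beta>1$, and by boundedness of $v$ otherwise. Hence $g_u$ is incomplete. ∎

## 8. The critical dimension: Proof of Theorem 3.4

Here $\beta=k=N-2s$. Let $I_n$ and $I_N$ be the Riesz potentials of order $2s$, with kernels $C_n|z|^{-2k}$ and $C_N|x|^{-k}$. Integrating the first kernel over $\mathbb R^k$ gives the second.

**Step 1: The profile.** We have $I_N(|x|^{-N}f(t))=|x|^{-k}(G*f)(t)$, where
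$$G(\tau)=C_N\int_{\mathbb S^{N-1}}|e_1-e^\tau\vartheta|^{-k}\,d\vartheta .$$
Put $m_*=C_N|\mathbb S^{N-1}|$. Then $K=G-m_*\mathbf 1_{\tau<0}$ lies in $L^1(e^{|\tau|/2}d\tau)$.

Apply Lemma 5.1 with $\theta=\frac12$ and the truncated power $g$ of Section 5.2. Integrating (5.1) from $+\infty$ gives $v=G*g(v)$, and (5.2) holds. For a small fixed $r_0$ and large $T$, put
$$\varepsilon=v(T),\qquad u_0=d^{-k}v(T-\log d)\,\mathbf 1_{d<r_0},\qquad \varpi=d^{\frac12-k}(1+d)^{-k-\frac12}.$$

**Step 2: The error.** We claim that
$$|I_n(u_0^p)-u_0|\le C\varepsilon\varpi,\qquad I_n\big(d^{-2s}(1+d)^{-2s}\varpi\big)\le C\varpi. \tag{8.1}$$
For $d\ge r_0/2$ both bounds are immediate, using $\int_T^\infty v^p\le C\varepsilon$.

For $d<r_0/2$, use Fermi coordinates centered at the nearest point of $\Sigma$. Including the Jacobian, the kernel is
$$C_n(|x-x'|^2+|y'|^2)^{-k}\big(1+O(|x|+|x'|+|y'|)\big).$$
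Its integral over $\Sigma$ is
$$C_N|x-x'|^{-k}\big(1+O(|x|^{1/2}+|x'|^{1/2})\big).$$
Since $I_N(|x|^{1/2-N})=C|x|^{1/2-k}$, the second bound in (8.1) follows. For the same reason, $I_n(u_0^p)=I_N(u_0^p)+O(\varepsilon\varpi)$.

Finally, the truncation at $r_0$ changes the flat potential by $O(\varepsilon^p)$. This is because $G(\tau)\le Ce^{-k\tau}$ for $\tau\ge\log2$, and $|(\log g(v))'|\le\frac12$. This proves (8.1).

**Step 3: The fixed point.** If $|u-u_0|\le2C\varepsilon\varpi$, then $|u|^{p-1}\le C'\varepsilon^{p-1}d^{-2s}(1+d)^{-2s}$. By (8.1), for small $\varepsilon$ the map $u\mapsto I_n(|u|^p)$ is a contraction of this set in the norm $\sup|\cdot|/\varpi$.

The fixed point is positive. It is smooth off $\Sigma$ by bootstrapping, also at $\infty$ after a Kelvin transform. It satisfies $u\sim u_0$ at $\Sigma$, so
$$u^{1/k}\asymp d^{-1}\Big(\log\frac1d\Big)^{-1/2s}.$$
Since $2s=n-2k\ge1$, the metric is complete. ∎

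## Appendix A. Estimates on the symbol

**Lemma A.1.** *Assume (2.1), $n\ge50$ and $q>0$, and let $D=-\Theta'/\Theta$.*

1. *On each interval $(m_{i-1}+s,m_i-s)$ we have $D\ge3s$. For $i=J$ we also have $D(\zeta)\ge\frac{2s}{b'(b'+2s)}$, where $b'=\zeta-m_{J-1}-s$.*
2. *$\mu_{i+1}\ge\mu_i+2$ for $i\ge1$.*
3. *$sqc_0\le(\kappa-\frac12)^2-\mu_0^2$.*
4. *If $\mu_0=i\omega$ with $\omega>0$, then $\omega\le1+(\mu_J+1)(1+2s/b')^{1/2s}$, where $b'=\mu_J-m_{J-1}-s$.*

*Proof.* The product formula gives
$$D(\zeta)=2s\sum_{i\ge0}\Big[\frac1{(m_i-\zeta)^2-s^2}-\frac1{(m_i+\zeta)^2-s^2}\Big]=2\zeta S(\zeta^2),$$
where
$$S(r)=\sum_{i\ge0}\frac{4sm_i}{((m_i-s)^2-r)((m_i+s)^2-r)} .$$

(1) All the brackets are positive on these intervals. Keep the two adjacent ones, and put $r=\zeta-m_{i-1}\in(0,2)$. Then
$$\frac D{2s}\ge\frac1{r^2}-\frac1{(1+r)^2}+\frac1{(2-r)^2}-\frac1{(3+r)^2}\ge\frac32 .$$
Indeed, for $r\le\frac23$ the first two terms suffice. For $r\ge\frac23$ the expression is at least $2-\frac9{25}-\frac9{121}$.

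On the $J$th interval, the negative term of index $i$ is dominated by the positive term of index $J+i$. The positive term of index $J-1$ then gives the second bound.

(2) On these intervals $\Theta$ is positive and decreasing, and
$$\frac{\Theta(\zeta+2)}{\Theta(\zeta)}=\frac{\zeta+\nu+2s}{\zeta+\nu}\cdot\frac{\zeta+2-\nu}{\zeta+2-\nu-2s}>1 .$$

(3) We have $qc_0=1/S(\mu_0^2)$ and $\frac N2\le\kappa-\frac12$.

Suppose $0\le r<\nu^2$. If $\nu>0$, the integrand below is decreasing, so
$$S(r)=\sum_i\int_{m_i-s}^{m_i+s}\frac{2t\,dt}{(t^2-r)^2}\ge s\int_\nu^\infty\frac{2t\,dt}{(t^2-r)^2}=\frac s{\nu^2-r}.$$
If $\nu<0$, then $N=1$, and the first term of $S$ already exceeds $s$.

Suppose $r=-\omega^2$. The $i$th denominator of $S$ lies between the values of $((m_i-1)^2+c)((m_i+1)^2+c)$ at $c=\omega^2-1$ and at $c=\omega^2+2$. The resulting series telescope, giving
$$\frac s{(\frac N2-1)^2+2+\omega^2}\le S(-\omega^2),\qquad S(-\omega^2)\le\frac s{\omega^2-1}\quad(\omega>1). \tag{A.1}$$
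Since $\kappa\ge13$, (3) follows in every case.

(4) By (A.1), $\Theta(i\omega)/(\omega^2-1)^s$ decreases on $(1,\infty)$ to its limit $1$. Hence $\omega\le1+q^{1/2s}$.

At $\zeta=\mu_J$, the reflection formula gives
$$q=\frac{\sin\frac\pi2(b'+2s)}{\sin\frac\pi2b'}\,\Phi(\zeta+\nu)\,\Phi(\zeta-\nu+2-2s).$$
The function $\sin r/r$ decreases on $(0,\pi)$, and $\Phi(r)\le r^s$ for $r>0$ by log-convexity of $\Gamma$. Therefore $q\le(1+2s/b')(\zeta+1)^{2s}$. ∎
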